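\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{Structure dependent sampling with tight frames:\\
an elementary proof of the recovery guarantee}
\author{Claude}
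\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A good variable density sampling scheme has to match the way in which the
significant coefficients of a signal are spread across scales. For signals that
are sparse in a tight frame, Poon (arXiv:1505.05291, 2015) quantified this in
terms of \textit{local coherences} and \textit{localized level sparsities}. We
give a short and self-contained proof of that theorem. Recovery is reduced to a
single inequality, and the only concentration estimate needed to prove it comes
from expanding an even power of a sum. The proof also removes the truncation
parameter $\tilde M$ from the hypotheses and the factor $L$ from the error bound.
\end{abstract}

\section{Introduction}

In many imaging problems the measurement system is dictated by physics, and one
is free only to decide which measurements to take. Let $\cH$ be a Hilbert space
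and let $V,D:\cH\to\ell^2(\bbN)$ be isometries, that is, analysis operators of
Parseval frames. The first describes the measurements and the second is a
sparsifying transform. Given a finite set $\Omega$ and data $y=P_\Omega Vf+\eta$
with $\nm{\eta}_2\le\delta$, one estimates $f\in\cH$ by solving
\begin{equation}\label{eq:min}
\inf_{g\in\cH,\ Dg\in\ell^1(\bbN)}\nm{Dg}_1
\quad\text{subject to}\quad \nm{y-P_\Omega Vg}_2\le\delta .
\end{equation}
Three groups of results on the choice of $\Omega$ are relevant here.
\begin{enumerate}
\item[(1)] For incoherent orthonormal bases in dimension $N$, a fixed $s$-sparse
vector is recovered from $O(s\log N)$ uniformly random samples \cite{CRT,CP}.
\item[(2)] Without incoherence, one can divide both systems into levels and
sample each level at its own rate. Guarantees for such schemes are due to Adcock,
Hansen, Poon and Roman \cite{AHPR} for orthonormal bases, and to Poon \cite{Poon}
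for Parseval frames.
\item[(3)] Alberti and Santacesaria \cite{AS} allow frames that are not tight,
but do not treat sparsity in levels; see \cite{AFG} for a recent discussion of
\cite{AS,Poon}. Other structured guarantees \cite{AAH,ABB,BBW,LA} concern
orthonormal sparsity, and involve further logarithmic factors or random signs.
\end{enumerate}

\subsection{Contribution and overview}

The only proof of the main theorem of \cite{Poon} that we know of is the original
one, in Sections 6--10 of that paper. It reduces recovery to five conditions: a
near-isometry on the support, a bound on column norms, and three properties of a
dual certificate. These are verified through four concentration estimates, which
rest on Talagrand's inequality and on the scalar and matrix Bernstein
inequalities. The certificate comes from a golfing scheme in which unsuccessful
batches are discarded, and counting those batches requires a Chernoff argument
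for dependent variables from \cite{AHPR}.

The proof below uses none of these four inequalities. It differs in three ways.
\begin{enumerate}
\item[(i)] \emph{The near-isometry and the column bound are not needed.} The
estimate that handles the sign pattern of $Df$ applies to any other fixed sign
pattern. Averaging it over all patterns controls the error on the support.
\item[(ii)] \emph{No batch is discarded.} We follow one moment of the residual.
Conditional moments multiply from one batch to the next, so individual batches
do not have to succeed.
\item[(iii)] \emph{No truncation is needed.} Our moment bound for a coordinate is
proportional to its variance, and Parseval's identity sums it over all of the
infinitely many coordinates.
\end{enumerate}

Several ingredients are borrowed. The iteration is a form of Gross's golfing
scheme \cite{Gross}, with larger batches at the start as in \cite{CP}. The idea
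of measuring the residual in an $\ell^2$ norm weighted by levels is from
\cite{Poon}. Golfing on the coefficients of a redundant transform appears in
\cite{CC,LLJY}. Conditional moment bounds have recently been iterated across
batches for matrix completion by Yan et al.\ \cite{Yan}; see \cite{Hariri} for
another moment argument in that setting. Lemma \ref{lem:moment} is an inequality
of Rosenthal type \cite{Rosenthal}, proved by the classical count of partitions.
The comparison of sampling with and without replacement goes back to Hoeffding
\cite{Hoeffding}; see also \cite{GN}.

The theorem is stated in \S\ref{sec:main}. Sections \ref{sec:loc} and
\ref{sec:cond} contain the deterministic part of the proof, and
\S\ref{sec:overview} reduces the theorem to one proposition, which is proved in
\S\ref{sec:prelim} and \S\ref{sec:dual}. No result from the papers above is
assumed.

\paragraph{Notation}
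We write $[M]=\{1,\dots,M\}$, $\psi_i=V^*e_i$ and $\varphi_j=D^*e_j$, so that
$\nm{\psi_i}\le1$. The coordinate projection onto $\Delta\subset\bbN$ is
$P_\Delta$, the orthogonal projection onto a subspace $\cW$ is $Q_\cW$, and
$P^\perp=I-P$. The $\ell^p$ (quasi-)norm is $\nm{\cdot}_p$, with operator norms
$\nm{\cdot}_{p\to p'}$. For a random variable,
$\nm{X}_{L^u}=(\bbE\abs{X}^u)^{1/u}$. For an operator $U$ on $\ell^2(\bbN)$,
$\mu(U)=\sup_{i,j}\abs{\ip{Ue_j}{e_i}}$.

\section{Main result}\label{sec:main}

\subsection{Sampling, sparsity and coherence}

The definitions are those of \cite{AHPR,Poon}. Fix integers
$0=M_0<\dots<M_r=M$ and $0=N_0<\dots<N_r=N$. The sampling levels are
$\Gamma_k=\bbN\cap(M_{k-1},M_k]$. The sparsity levels are
$\Lambda_l=\bbN\cap(N_{l-1},N_l]$ for $l<r$, and
$\Lambda_r=\bbN\cap(N_{r-1},\infty)$. Fix also positive integers
$m_k\le\abs{\Gamma_k}$ and $s_l\le N_l-N_{l-1}$, and put
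\[
q_k=m_k/\abs{\Gamma_k},\qquad q=\min_k q_k,\qquad s=s_1+\dots+s_r .
\]

\begin{definition}[Multilevel sampling and local coherence]
An $(\mathbf M,\mathbf m)$-multilevel sampling scheme is a union
$\Omega=\Omega_1\cup\dots\cup\Omega_r$ of independent random sets, with
$\Omega_k$ uniform among the subsets of $\Gamma_k$ of size $m_k$. The local
coherences are given by
\[
\mu^2_{\mathbf N,\mathbf M}(k,l)=\mu_k\,\mu_{kl},\qquad
\mu_{kl}=\mu(P_{\Gamma_k}VD^*P_{\Lambda_l}),\qquad
\mu_k=\mu(P_{\Gamma_k}VD^*)=\max_l\mu_{kl}.
\]
\end{definition}

\begin{definition}[Localized and relative sparsities]
A set $\Delta\subset[N]$ is $(\mathbf s,\mathbf N)$-sparse if
$\abs{\Delta\cap\Lambda_l}\le s_l$ for all $l$. Let
$\Sigma_{\mathbf s,\mathbf N}$ consist of the vectors supported on such sets, and
let $\sigma_{\mathbf s,\mathbf N}(x)$ be the $\ell^1$ distance from $x$ to
$\Sigma_{\mathbf s,\mathbf N}$. Fix $p\in(0,1]$. The localized level sparsity
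$\kappa_l$ is the least positive number such that
\[
\nm{P_{\Lambda_l}DD^*x}_p^p\le\kappa_l^{1-p/p'}\quad\text{whenever}\quad
x\in\Sigma_{\mathbf s,\mathbf N},\quad p'\in\{2,\infty\},\quad
\nm{P_{\Lambda_l}DD^*x}_{p'}=1 .
\]
Put $\kappa_{\min}=r\min_l\kappa_l$ and $\kappa_{\max}=r\max_l\kappa_l$. The
relative sparsities are
\[
\hat\kappa_k=\sup\bigl\{\nm{P_{\Gamma_k}Vg}_2^2:\ g\in\cH,\
\nm{P_{\Lambda_l}Dg}_2^2\le\kappa_l\text{ for all }l\bigr\}.
\]
\end{definition}

\subsection{Main result}

For $\Delta\subset[N]$, let $\cW_\Delta=\operatorname{span}\{\varphi_j:j\in\Delta\}$.

\begin{definition}[Balancing property]
The parameters $M$ and $K\ge1$ have the balancing property if, for every
$\cW=\cW_\Delta$ with $\Delta\subset[N]$ and $\abs{\Delta}=s$,
\begin{align*}
\nm{DQ_\cW V^*P_{[M]}^\perp VQ_\cW D^*}_{2\to2}
&\le\frac{\sqrt{\kappa_{\min}/\kappa_{\max}}}
{8\log_2^{1/2}(4\sqrt{\kappa_{\max}}KM)},\\
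\nm{DQ_\cW^\perp V^*P_{[M]}VQ_\cW D^*}_{2\to\infty}
&\le\frac1{8\sqrt{\kappa_{\max}}}.
\end{align*}
\end{definition}

Let $B=B(\mathbf s,\mathbf N)$ be the supremum, over all
$(\mathbf s,\mathbf N)$-sparse $\Delta$, of
\[
\max\Bigl\{\nm{DQ_{\cW_\Delta}^\perp D^*}_{\infty\to\infty},\
\Bigl(\nm{DQ_{\cW_\Delta}D^*}_{\infty\to\infty}\max_l\sum_{l'=1}^r
\nm{P_{\Lambda_l}DQ_{\cW_\Delta}D^*P_{\Lambda_{l'}}}_{\infty\to\infty}
\Bigr)^{1/2}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$V,D:\cH\to\ell^2(\bbN)$ be isometries, let $f\in\cH$, and let $\Omega$ be an
$(\mathbf M,\mathbf m)$-multilevel sampling scheme. Let $\epsilon\in(0,e^{-1}]$
and $\cL=\log(\epsilon^{-1})\log(2q^{-1}\sqrt{\kappa_{\max}})$. Assume that
\begin{enumerate}
\item[(i)] $M$ and $q^{-1}$ have the balancing property;
\item[(ii)] for $k=1,\dots,r$,
\[
q_k\ge C\sqrt r\,B\,\cL\sum_{l=1}^r\mu^2_{\mathbf N,\mathbf M}(k,l)\,\kappa_l
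\qquad\text{and}\qquad m_k\ge C\,r\,B^2\cL\,\hat m_k,
\]
where the real numbers $\hat m_k>0$ satisfy
\begin{equation}\label{eq:hatm}
\sum_{k=1}^r\Bigl(\frac{M_k-M_{k-1}}{\hat m_k}-1\Bigr)
\mu^2_{\mathbf N,\mathbf M}(k,l)\,\hat\kappa_k\le1,\qquad l=1,\dots,r.
\end{equation}
\end{enumerate}
Then, with probability exceeding $1-\epsilon$, for every $y=P_\Omega Vf+\eta$
with $\nm{\eta}_2\le\delta$, every minimizer $\hat f$ of \eqref{eq:min} satisfies
\begin{equation}\label{eq:error}
\nm{\hat f-f}\le256\,q^{-1/2}\sqrt{\kappa_{\max}}\;\delta
+12\,\sigma_{\mathbf s,\mathbf N}(Df).
\end{equation}
If $m_k=M_k-M_{k-1}$ for all $k$, the probability is $1$.
\end{theorem}

\subsection{Remarks on the main result}

Theorem \ref{thm:main} contains the main theorem of \cite{Poon}. The two
statements differ in three places.

First, \eqref{eq:hatm} is written in \cite{Poon} with an unspecified constant on
the right. This affects only the value of $C$, as the derivation of
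\eqref{eq:gammasmall} shows.

Second, the noise term in \cite{Poon} is a constant multiple of
$q^{-1/2}\delta(1+L\sqrt{\kappa_{\max}})$, where
$L=1+\sqrt{\log_2(6\epsilon^{-1})}/\log_2(4q^{-1}M\sqrt{\kappa_{\max}})$. Since
$L\ge1$, that bound follows from \eqref{eq:error}.

Third, the logarithm $\log(2q^{-1}\sqrt{\kappa_{\max}})$ is replaced in
\cite{Poon} by $\log(\tilde Mq^{-1}\sqrt{\kappa_{\max}})$. Here
$\tilde M=\nm{DD^*}_{\infty\to\infty}\,i_0$, and $i_0\in\bbN$ has the property,
among others, that
$\nm{P_{[M]}V\varphi_j}_2\le q/(8\sqrt{\kappa_{\max}})$ for all $j\ge i_0$. We
check that $\tilde M\ge2$, so that our hypothesis is the weaker one. Let $g$ be a
unit vector in the space $\cW$ fixed in \S\ref{sec:loc}. (If $\cW=\{0\}$, then
\eqref{eq:error} holds without any hypothesis.) If $i_0=1$, then $g=D^*Dg$ and
Lemma \ref{lem:loc} give
$\nm{P_{[M]}Vg}_2\le\nm{Dg}_1/(8\sqrt{\kappa_{\max}})\le1/8$, whereas (i) gives
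$\nm{P_{[M]}Vg}_2^2\ge7/8$. Hence $i_0\ge2$. Moreover
$\nm{DD^*}_{\infty\to\infty}\ge1$, because $DD^*$ fixes $Dg$.

\section{Localized sparsity}\label{sec:loc}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Write
$\kappa=\kappa_{\max}$ and $\sigma=\sigma_{\mathbf s,\mathbf N}(Df)$; we may
assume that $\sigma<\infty$. Fix an $(\mathbf s,\mathbf N)$-sparse set $\Delta$
with $\abs{\Delta}=s$ and $\nm{P_\Delta^\perp Df}_1=\sigma$, and put
\[
\cW=\cW_\Delta,\qquad Q=Q_\cW,\qquad G=V^*P_{[M]}V,\qquad F=D^*P_\Delta D .
\]
Thus $F$ maps $\cH$ into $\cW$, $FQ^\perp=0$ and $I-F=D^*P_\Delta^\perp D$. If
$\cW=\{0\}$, then $P_\Delta D=0$ and $\nm{\hat f-f}\le2\nm{Df}_1=2\sigma$. We
therefore assume that $\cW\ne\{0\}$.

\begin{lemma}\label{lem:loc}
For $g\in\cW$ and each $l$,
\[
\nm{P_{\Lambda_l}Dg}_1\le\sqrt{\kappa_l}\,\nm{P_{\Lambda_l}Dg}_2
\le\kappa_l\nm{P_{\Lambda_l}Dg}_\infty,\qquad
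\nm{Dg}_1\le\sqrt\kappa\,\nm{g}.
\]
\end{lemma}

\begin{proof}
Let $x=P_{\Lambda_l}Dg$, scaled so that $\nm{x}_2=1$. By H\"older's inequality,
$\nm{x}_1\le(\nm{x}_p^p)^{1/(2-p)}\le\sqrt{\kappa_l}$. Hence
$1\le\nm{x}_1\nm{x}_\infty\le\sqrt{\kappa_l}\nm{x}_\infty$. For the last claim,
sum over $l$ and use Cauchy--Schwarz with $\sum_l\kappa_l\le\kappa$.
\end{proof}

Applying the lemma to some $g\ne0$ shows that $\max_l\kappa_l\ge1$, so
$\kappa\ge r$. Also $B\ge\nm{DQD^*}_{\infty\to\infty}\ge1$, since $DQD^*$ fixes
$Dg$. We give $\cW$ the Hilbert norm defined by
\[
\nm{g}_w^2=\frac1{rB^2}\sum_{l=1}^r\frac{\nm{P_{\Lambda_l}Dg}_2^2}{\kappa_l}
+\frac{\nm{g}^2}{\kappa},
\qquad\text{so that}\qquad
\frac{\nm{g}^2}{\kappa}\le\nm{g}_w^2\le\frac{2\nm{g}^2}{\kappa_{\min}} .
\]
By these two inequalities, the balancing property implies
\begin{equation}\label{eq:bal}
\nm{g-QGg}_w\le\tfrac{\sqrt2}{8}\nm{g}_w,\qquad
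\nm{DQ^\perp Gg}_\infty\le\tfrac18\nm{g}_w,\qquad g\in\cW .
\end{equation}
If $\nm{g}_w\le1$, then $\nm{P_{\Lambda_l}Dg}_2^2\le rB^2\kappa_l$ for all $l$.
The definition of $\hat\kappa_k$ and Lemma \ref{lem:loc} then give, for
$i\in\Gamma_k$,
\begin{equation}\label{eq:input}
\nm{P_{\Gamma_k}Vg}_2^2\le rB^2\hat\kappa_k,\qquad
\abs{\ip{g}{\psi_i}}\le\sum_l\mu_{kl}\nm{P_{\Lambda_l}Dg}_1
\le\sqrt r\,B\sum_l\mu_{kl}\kappa_l .
\end{equation}

\begin{lemma}\label{lem:weights}
There are weights $\omega_l\ge0$ with $\sum_l\omega_l\le2$ such that, for all
$x\in\ell^2(\bbN)$,
\[
\nm{D^*P_\Delta x}_w^2\le\nm{x}_\infty\sum_l\omega_l\nm{P_{\Lambda_l}x}_\infty
\le2\nm{x}_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $g=D^*P_\Delta x$, $\beta=\nm{DQD^*}_{\infty\to\infty}$ and
$b_{ll'}=\nm{P_{\Lambda_l}DQD^*P_{\Lambda_{l'}}}_{\infty\to\infty}$. Since
$Dg=DQD^*P_\Delta x$, Lemma \ref{lem:loc} gives
\begin{gather*}
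\kappa_l^{-1}\nm{P_{\Lambda_l}Dg}_2^2\le\nm{P_{\Lambda_l}Dg}_\infty^2
\le\beta\nm{x}_\infty\sum_{l'}b_{ll'}\nm{P_{\Lambda_{l'}}x}_\infty,\\
\nm{g}^2=\ip{P_\Delta x}{Dg}
\le\sum_l\nm{P_{\Lambda_l}x}_\infty\sqrt{\kappa_l}\,\nm{P_{\Lambda_l}Dg}_2
\le\Bigl(\sum_l\kappa_l\nm{P_{\Lambda_l}x}_\infty^2\Bigr)^{1/2}\nm{g}.
\end{gather*}
Take $\omega_{l'}=\beta(rB^2)^{-1}\sum_lb_{ll'}+\kappa_{l'}/\kappa$. These
weights sum to at most $2$, because $\beta\sum_{l'}b_{ll'}\le B^2$ for every $l$.
\end{proof}

\section{Conditions for stable and robust recovery}\label{sec:cond}

Let $\xi_0=\operatorname{sgn}(P_\Delta Df)$, where $\operatorname{sgn}(0)=0$, and
regard the elements of $\{\pm1\}^\Delta$ as sequences supported on $\Delta$. In
the next proposition, an average over these sign patterns takes the place of the
usual injectivity condition.

\begin{proposition}\label{prop:det}
Let $\hat f$ minimize \eqref{eq:min}, let $h=\hat f-f$ and $\nu\ge0$, and put
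$R=\nm{P_\Delta^\perp Dh}_1+\frac14\nm{h}+\nu$. Suppose that
$\abs{\ip{\xi}{Dh}}\le Z(\xi)R$ for all $\xi\in\{\xi_0\}\cup\{\pm1\}^\Delta$,
where
\begin{equation}\label{eq:good}
Z(\xi_0)\le\frac12\qquad\text{and}\qquad
\bar Z:=\Bigl(2^{-s}\sum_{\xi\in\{\pm1\}^\Delta}Z(\xi)^2\Bigr)^{1/2}\le\frac12 .
\end{equation}
Then $\nm{h}\le12\sigma+4\nu$.
\end{proposition}

\begin{proof}
Both $Df$ and $D\hat f$ lie in $\ell^1$, so $R<\infty$. As $f$ is feasible,
\[
\nm{P_\Delta Df}_1+\sigma\ge\nm{D\hat f}_1
\ge\nm{P_\Delta Df}_1-\abs{\ip{\xi_0}{Dh}}+\nm{P_\Delta^\perp Dh}_1-\sigma,
\]
and hence $\nm{P_\Delta^\perp Dh}_1\le2\sigma+R/2$. The average of
$\abs{\ip{\xi}{Dh}}^2$ over $\{\pm1\}^\Delta$ equals $\nm{P_\Delta Dh}_2^2$, so
$\nm{P_\Delta Dh}_2\le R/2$. Together these give
$\nm{h}=\nm{Dh}_2\le2\sigma+R$. Substituting into the definition of $R$ yields
$R\le\frac52\sigma+\frac34R+\nu$, that is, $R\le10\sigma+4\nu$.
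\end{proof}

\section{Overview of the proof of Theorem \ref{thm:main}}\label{sec:overview}

Hypothesis (ii) enters only through the number
\[
\gamma=\max\Bigl\{\sqrt r\,B\max_k\sum_lq_k^{-1}\mu_k\mu_{kl}\kappa_l,\quad
rB^2\max_l\sum_kq_k^{-1}\mu_k\mu_{kl}\hat\kappa_k\Bigr\}.
\]
For $C\ge3$ it gives $\abs{\Gamma_k}/\hat m_k\ge CrB^2\cL/q_k\ge2$, so the
bracket in \eqref{eq:hatm} is at least $CrB^2\cL/(2q_k)$. Therefore
$\gamma\le2/(C\cL)$. Set
\[
\theta=10^{-3},\qquad J=8\lceil\log(\epsilon^{-1})\rceil,\qquad
n=\lceil\log_2(\kappa^2q^{-1}\theta^{-2})\rceil .
\]
We shall use $n$ batches and moments of order $J$. The product $nJ$ is at most an
absolute multiple of $\cL$. So, for a large enough absolute constant $C$,
\begin{equation}\label{eq:gammasmall}
16\gamma\le\frac{\theta^2}{nJ}.
\end{equation}
Since $J\ge8$ and $\kappa\ge r$, the choice of $n$ also gives
\begin{equation}\label{eq:room}
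8nr\kappa/q\le2^{nJ}\theta^2 .
\end{equation}

We realize $\Omega$ by first sampling with replacement. Draw $m_k$ uniform
elements of each $\Gamma_k$, all independently, and list the draws as $(i_a)_a$.
Let $k(a)$ be the level of draw $a$. Enlarge the set of values drawn from
$\Gamma_k$ to a set $\Omega_k$ of size $m_k$ by adding uniformly chosen unused
elements. The construction is invariant under permutations of each $\Gamma_k$.
Hence $\Omega=\bigcup_k\Omega_k$ is a multilevel sampling scheme and, given
$\Omega$, each $i_a$ is uniform on $\Omega_{k(a)}$. In particular, for $h\in\cH$,
\begin{equation}\label{eq:coupling}
\bbE\bigl(\rho(h)^2\mid\Omega\bigr)=\nm{P_\Omega Vh}_2^2,
\qquad\text{where}\quad
\rho(h)=\Bigl(\sum_a\abs{\ip{h}{\psi_{i_a}}}^2\Bigr)^{1/2}.
\end{equation}
Finally, independently of everything else, give the draws independent labels
$\tau_a\in[n]\cup\{\infty\}$ with
\[
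\bbP(\tau_a=t)=\alpha_t:=\tfrac14\bigl(2^{-t}+n^{-1}\bigr),\qquad t\in[n].
\]
The draws with label $t$ form batch $t$. Note that
$\pi_t:=\bbP(\tau_a\ge t)\ge1/2$ and $\alpha_t^{-1}\le4\min\{n,2^t\}$. The
probability space just described is finite.

\begin{proposition}\label{prop:key}
There is an event $\cE$ with $\bbP(\cE^c)\le2^{-J}$ and the following property.
For every $\xi$ supported on $\Delta$ with $\nm{\xi}_\infty\le1$, there is a
random variable $Z(\xi)\ge0$ with $\nm{\one_\cE Z(\xi)}_{L^J}\le1/3$ such that,
for every outcome and every $h\in\cH$ with $Dh\in\ell^1(\bbN)$,
\begin{equation}\label{eq:key}
\abs{\ip{\xi}{Dh}}\le Z(\xi)\Bigl(\nm{P_\Delta^\perp Dh}_1+\tfrac14\nm{h}
+16\sqrt{2\kappa/q}\;\rho(h)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:key}]
By Jensen's inequality, $\nm{\one_\cE\bar Z}_{L^J}\le1/3$ as well. Let $\cG$ be
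the event \eqref{eq:good}. Markov's inequality gives
$\bbP(\cG^c)\le2^{-J}+2(2/3)^J\le3(2/3)^J$. Applying it once more, we have
$\bbP(\cG\mid\Omega)>1/2$ for all $\Omega$ outside a set of probability at most
$6(2/3)^J<\epsilon$.

Fix such an $\Omega$, data $y$ and a minimizer $\hat f$. Then $h=\hat f-f$ is a
fixed vector with $\nm{P_\Omega Vh}_2\le2\delta$. By \eqref{eq:coupling}, some
outcome in $\cG$ has $\rho(h)^2\le8\delta^2$. At this outcome, \eqref{eq:key} is
the hypothesis of Proposition \ref{prop:det} with
$\nu=64\sqrt{\kappa/q}\,\delta$, and \eqref{eq:error} follows. If every level is
fully sampled, then $\Omega$ takes only one value, which therefore cannot be
exceptional.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

The following lemma is our only concentration estimate.

\begin{lemma}\label{lem:moment}
Let $u\ge2$ be an even integer and let $\lambda>0$. For each $j$ in a countable
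set, let $(X_{a,j})_a$ be a finite family of independent random vectors in a
finite dimensional Hilbert space, and let $v_j=\sum_a\bbE\nm{X_{a,j}}^2$. Suppose
that $\nm{X_{a,j}}\le\lambda/u$, $v_j\le\lambda^2/u$ and
$\sum_jv_j\le2^u\lambda^2$. Then
\[
\bbE\sup_j\Bigl\|\sum_a(X_{a,j}-\bbE X_{a,j})\Bigr\|^u\le(4\lambda)^u .
\]
\end{lemma}

\begin{proof}
Fix $j$ and put $U_a=X_{a,j}-\bbE X_{a,j}$, so that $\nm{U_a}\le2\lambda/u$ and
$\sum_a\bbE\nm{U_a}^2\le v_j$. Expand
\[
\bbE\Bigl\|\sum_aU_a\Bigr\|^u=\sum_{a_1,\dots,a_u}
\bbE\bigl[\ip{U_{a_1}}{U_{a_2}}\cdots\ip{U_{a_{u-1}}}{U_{a_u}}\bigr].
\]
A term vanishes if some index occurs in it exactly once. Group the other terms by
the partition of $[u]$ that records which indices are equal. Such a partition has
$d\le u/2$ blocks. By Cauchy--Schwarz and independence, its terms have total
modulus at most
\[
(2\lambda/u)^{u-2d}\,v_j^d\le2^{u-2d}\,u^{d+1-u}\,\lambda^{u-2}v_j .
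\]
There are at most $d^u/d!\le e^d(u/2)^{u-d}$ partitions with $d$ blocks. Hence
\[
\bbE\Bigl\|\sum_aU_a\Bigr\|^u\le\lambda^{u-2}v_j\;u\sum_{d=1}^{u/2}(e/2)^d
\le2^u\lambda^{u-2}v_j,
\]
since both $u$ and the last sum are at most $2^{u/2}$. Now sum over $j$.
\end{proof}

We apply the lemma to the positive operators
\[
Y_ag=q_{k(a)}^{-1}\ip{g}{\psi_{i_a}}\psi_{i_a},\qquad\text{for which}\qquad
\bbE Y_a=m_{k(a)}^{-1}V^*P_{\Gamma_{k(a)}}V,\qquad\sum_a\bbE Y_a=G .
\]
Write $\Pi_jg=\ip{g}{\varphi_j}$ for the $j$th coordinate of $Dg$.

\begin{lemma}\label{lem:draw}
Let $\Pi$ be either $F:\cH\to(\cW,\nm{\cdot}_w)$ or one of the functionals
$\Pi_j$. With $g$ ranging over the unit ball of $(\cW,\nm{\cdot}_w)$,
\begin{align}
\nm{\Pi Y_ag}&\le2\gamma,&
\sum_a\sup_g\bbE\nm{\Pi Y_ag}^2&\le2\gamma,\label{eq:single}\\
\sum_{a,j}\bbE\abs{\Pi_jY_ag}^2&\le\kappa/q,&
\sum_{a,j}\sup_g\abs{\Pi_j(\bbE Y_a)g}^2&\le r\kappa/q.\label{eq:total}
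\end{align}
\end{lemma}

\begin{proof}
There are weights $\omega_l\ge0$, depending only on $\Pi$ and with sum at most
$2$, such that
\[
\nm{\Pi\psi_i}^2\le\sum_l\omega_l\mu_k\mu_{kl}\le2\mu_k^2,\qquad i\in\Gamma_k .
\]
For $F$, this is Lemma \ref{lem:weights} with $x=D\psi_i$. For $\Pi_j$, put
weight one on the level containing $j$. So \eqref{eq:input} gives, with $k=k(a)$,
\[
\nm{\Pi Y_ag}\le\frac{\sqrt{2r}\,B}{q_k}\sum_l\mu_k\mu_{kl}\kappa_l,\qquad
\bbE\nm{\Pi Y_ag}^2\le\frac{rB^2\hat\kappa_k}{m_kq_k}\sum_l\omega_l\mu_k\mu_{kl}.
\]
Level $k$ has $m_k$ draws, so \eqref{eq:single} follows from the definition of
$\gamma$.

By Parseval's identity, the first sum in \eqref{eq:total} equals
$\sum_a\bbE\nm{Y_ag}^2\le\nm{g}^2/q\le\kappa/q$. For the second, note that
$\abs{\Pi_j(\bbE Y_a)g}^2\le\kappa\,m_k^{-2}\nm{P_{\Gamma_k}V\varphi_j}_2^2$ and
$\sum_j\nm{P_{\Gamma_k}V\varphi_j}_2^2=\sum_{i\in\Gamma_k}\nm{\psi_i}^2\le\abs{\Gamma_k}$.
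Thus level $k$ contributes at most $\kappa/q_k$.
\end{proof}

Define the operator of batch $t$ by
\[
S_t=\alpha_t^{-1}\sum_{a:\,\tau_a=t}Y_a .
\]
Let $\cF_t$ be the $\sigma$-algebra that records which draws have $\tau_a\le t$,
together with the pairs $(\tau_a,i_a)$ for those draws. Given $\cF_{t-1}$, the
remaining labels and draws are independent, each remaining $i_a$ is still
uniform, and $\tau_a=t$ has probability $\alpha_t/\pi_t\le2\alpha_t$. In
particular,
\[
G_t:=\bbE(S_t\mid\cF_{t-1})=\pi_t^{-1}\sum_{a:\,\tau_a\ge t}\bbE Y_a .
\]

\begin{proposition}\label{prop:batch}
There are events $\cE_1\supset\dots\supset\cE_n$, with $\cE_t\in\cF_{t-1}$ and
$\bbP(\cE_n^c)\le2^{-J}$, such that the following holds on $\cE_t$ for every
$g\in\cW$:
\begin{align*}
\bbE\bigl(\nm{F(G-S_t)g}_w^J\mid\cF_{t-1}\bigr)^{1/J}&\le\tfrac1{60}\nm{g}_w,\\
\bbE\bigl(\nm{D(G-S_t)g}_\infty^J\mid\cF_{t-1}\bigr)^{1/J}
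&\le\tfrac1{60}\,2^{t-1}\nm{g}_w .
\end{align*}
\end{proposition}

\begin{proof}
We may assume that $\nm{g}_w\le1$. Write $G-S_t=(G-G_t)+(G_t-S_t)$.

\emph{The term $G-G_t$.} For each pair $(t,j)$, regard
$\pi_t^{-1}\one_{\{\tau_a\ge t\}}\Pi_j\bbE Y_a$ as a random vector in the dual of
$(\cW,\nm{\cdot}_w)$. These vectors are independent as $a$ varies, and their
centred sum is $\Pi_j(G_t-G)$. By \eqref{eq:single} and Jensen's inequality,
their norms and the numbers $v_{(t,j)}$ are at most $4\gamma$. By
\eqref{eq:total}, $\sum_{t,j}v_{(t,j)}\le2nr\kappa/q$. In view of
\eqref{eq:gammasmall} and \eqref{eq:room}, Lemma \ref{lem:moment} applies with
$u=nJ$ and $\lambda=\theta$. So, by Markov's inequality, the events
\[
\cE_t=\bigl\{\nm{D(G-G_{t'})g'}_\infty\le8\theta\nm{g'}_w
\text{ for all }g'\in\cW\text{ and }t'\le t\bigr\}\in\cF_{t-1}
\]
satisfy $\bbP(\cE_n^c)\le2^{-nJ}$. On $\cE_t$, Lemma \ref{lem:weights} also gives
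$\nm{F(G-G_t)g}_w\le8\sqrt2\,\theta$.

\emph{The term $G_t-S_t$.} Condition on $\cF_{t-1}$. Then $\Pi(S_t-G_t)g$ is the
centred sum of the independent vectors
$\alpha_t^{-1}\one_{\{\tau_a=t\}}\Pi Y_ag$, taken over the remaining draws. By
\eqref{eq:single} and \eqref{eq:gammasmall}, their norms and the sum of their
second moments are at most
\[
\frac{4\gamma}{\alpha_t}\le\min\Bigl\{\frac{\theta^2}{J},\
\frac{2^t\theta^2}{nJ}\Bigr\}.
\]
For $\Pi=F$, apply Lemma \ref{lem:moment} to this single sum with $u=J$ and
$\lambda=\theta$. It shows that $\nm{F(G_t-S_t)g}_w$ has conditional $L^J$ norm
at most $4\theta$. For the family $(\Pi_j)_j$, \eqref{eq:total} gives
$\sum_jv_j\le2\kappa/(\alpha_tq)\le8\cdot2^t\kappa/q$. By \eqref{eq:room}, the
lemma applies with $u=nJ$ and $\lambda=2^t\theta$. It shows that
$\nm{D(G_t-S_t)g}_\infty$ has conditional $L^{nJ}$ norm, and hence conditional
$L^J$ norm, at most $4\cdot2^t\theta$.

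Adding the two terms gives the bounds $(8\sqrt2+4)\theta\le1/60$ and
$(8+4\cdot2^t)\theta\le2^{t-1}/60$.
\end{proof}

\section{Constructing the dual certificate}\label{sec:dual}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\cE=\cE_n$ and $z_0=D^*\xi$. For $t=1,\dots,n$, define
\[
x_t=(G-S_t)z_{t-1},\qquad z_t=z_{t-1}-QGz_{t-1}+Fx_t,\qquad
c_t=\nm{Dx_t}_\infty+\tfrac18\nm{z_{t-1}}_w,
\]
and put
\[
Z(\xi)=\sum_{t=1}^n2^{(t-1)/2}c_t+4\nm{z_n}.
\]
Each $z_t$ lies in $\cW$ and is $\cF_t$-measurable. The dual certificate is
$\sum_tS_tz_{t-1}$, and we pair it with $h$ one term at a time.

\emph{The inequality \eqref{eq:key}.} Since $FQ^\perp=0$ and
$I-F=D^*P_\Delta^\perp D$,
\[
z_{t-1}-z_t=QGz_{t-1}-Fx_t
=S_tz_{t-1}+D^*P_\Delta^\perp D\,(x_t-Q^\perp Gz_{t-1}).
\]
By \eqref{eq:bal}, the inner product of the last term with $h$ has modulus at
most $c_t\nm{P_\Delta^\perp Dh}_1$. To treat $S_tz_{t-1}$, note that
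$\nm{Dz_{t-1}}_1\le\kappa\nm{z_{t-1}}_w$ by Lemma \ref{lem:loc}. Hence
\[
\ip{S_tz_{t-1}}{z_{t-1}}=\ip{Gz_{t-1}}{z_{t-1}}-\ip{Dx_t}{Dz_{t-1}}
\le\kappa\nm{z_{t-1}}_w\bigl(\nm{z_{t-1}}_w+\nm{Dx_t}_\infty\bigr)
\le64\kappa c_t^2 .
\]
Also $\ip{S_th}{h}\le\rho(h)^2/(\alpha_tq)\le8\cdot2^{t-1}\rho(h)^2/q$. The
Cauchy--Schwarz inequality for the positive operator $S_t$ now gives
\[
\abs{\ip{z_{t-1}-z_t}{h}}\le2^{(t-1)/2}c_t
\Bigl(\nm{P_\Delta^\perp Dh}_1+16\sqrt{2\kappa/q}\;\rho(h)\Bigr).
\]
Sum over $t$ and add $\abs{\ip{z_n}{h}}\le4\nm{z_n}\cdot\frac14\nm{h}$. Since
$\ip{z_0}{h}=\ip{\xi}{Dh}$, this proves \eqref{eq:key}.

\emph{The moment of $Z(\xi)$.} Lemma \ref{lem:weights} gives
$\nm{z_0}_w\le\sqrt2$, and \eqref{eq:bal} gives
$\nm{z_t}_w\le\frac{\sqrt2}8\nm{z_{t-1}}_w+\nm{Fx_t}_w$. Given $\cF_{t-1}$, the
vector $z_{t-1}$ is fixed, so Proposition \ref{prop:batch} applies with
$g=z_{t-1}$. The events $\cE_t$ decrease and
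$\frac{\sqrt2}8+\frac1{60}\le\frac15$, so induction on $t$ yields
\[
\bigl\|\one_{\cE_t}\nm{z_t}_w\bigr\|_{L^J}\le\frac{\sqrt2}{5^t},\qquad
\nm{\one_{\cE_t}c_t}_{L^J}\le\Bigl(\frac18+\frac{2^{t-1}}{60}\Bigr)
\frac{\sqrt2}{5^{t-1}} .
\]
Finally, $\nm{z_n}\le\sqrt\kappa\,\nm{z_n}_w$, and
$\sqrt\kappa\,5^{-n}\le\theta^2$ by the choice of $n$. Summing two geometric
series,
\[
\nm{\one_\cE Z(\xi)}_{L^J}\le\sqrt2\Bigl(\frac{1/8}{1-\sqrt2/5}
+\frac{1/60}{1-2\sqrt2/5}+4\theta^2\Bigr)<0.31<\frac13 .\qedhere
\]
\end{proof}

\begin{remark}
If every level is fully sampled, hypothesis (i) alone is enough. Run the same
iteration with $S_t=G$ and $\rho(h)=\nm{P_{[M]}Vh}_2$. Then $x_t=0$, so
$Z(\xi)\le1/3$ for every $\xi$, and Proposition \ref{prop:det} applies directly.
\end{remark}

\section{Concluding remarks}

Two choices in the proof serve to keep $C$ absolute. First, the sampling error
$x_t$ is split by $F$ and $I-F$, where \cite{Poon} uses $Q$ and $Q^\perp$. The
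part off the support then costs no factor
$\nm{DQ^\perp D^*}_{\infty\to\infty}$, and the factor $B$ in the hypotheses is
free to absorb the size of the starting vector $D^*\xi$. In particular, the first
entry of the maximum defining $B(\mathbf s,\mathbf N)$ is never used and can be
deleted. The logarithm in the balancing property is not used either.

Second, we do not pass through the Bernoulli model, because the usual comparison
with it loses a factor of $2$ in the failure probability for each level. The
random labels avoid this loss, and they also cover levels that contain fewer
samples than there are batches.

The proof says nothing new about the size of $\kappa_l$ or $B$ for particular
frames. Estimating such quantities for systems like shearlets remains an obstacle
to applying the theorem; see \cite{AFG}.

\end{document}
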